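# Self-Organization of Arbitrary Wavefunctions at the Speed Limit via Imaginary Flux Imprint in Non-Hermitian Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary gauge phase imprint gives all eigenstates of a non-Hermitian lattice a prescribed envelope, but a wave launched in such a lattice either never settles or does so only diffusively. We show that a fixed pattern of imaginary magnetic flux makes any nowhere-vanishing wavefunction, phases included, the attractor of the dynamics in every dimension $d\ge2$. On $L^d$ sites with hopping $J$, an added field $\gamma$ with $\sinh\gamma\le1/L$ forms the target from any site in a time $[1+o(1)]\ln L/(4J\sinh\gamma)$. We prove that no gauge field of this strength is faster, including the prefactor. A second, stronger field gives ballistic convergence, also with open boundaries, and is optimal up to a constant factor. With two internal components, the method imprints wavefunctions with exact nodes using bounded hoppings.

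***Introduction.—*** Producing a chosen wave pattern without shaping the input is a basic task in photonics, acoustics and quantum simulation. Imaginary gauge fields [1] suit this task because a nonunitary gauge transformation rescales eigenstates site by site. This underlies the skin effect [2], erratic skin localization [3] and the reshaping of topological modes [4,5]. Dong, Zhu and Zhang [6] recently turned it into a general design rule, the imaginary gauge phase imprint (IGPI), and saw fractal and moiré envelopes as its output. However, their fields carry no flux through any plaquette. As shown below, the state then either recurs forever or needs a time at least of order $L^2$ to converge.

Single modes can be selected in other ways. Local or sublattice gain selects a gauge-shaped topological mode [4,7,8], and a uniform imaginary field selects a plane wave on a ring [9]. Gaps that persist at large size have been obtained with lossy auxiliary cavities [10] and all-to-all couplings [11]. A gap alone does not fix the relaxation time of a non-normal system [12], while known non-Hermitian speed limits concern the passage between given states [13]. To our knowledge, it has remained open how fast a local gauge field can make a lattice converge to an arbitrary wavefunction.

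In this Letter, we answer this question with a method that we call the imaginary flux imprint (IFI). It adds a target-independent background with nonzero curl to the IGPI field, and needs no on-site gain, extra sites or longer-range hopping. We construct two such backgrounds and prove matching lower bounds for both. All results are analytical.

***Model and exact wavefunctions.—*** We use the generalized Hatano-Nelson model of Ref. [6] on $N=L^d$ sites, with $L$ a multiple of 4:

$$\hat H=J\sum_{\mathbf r,\alpha}\Big[e^{g^{(\alpha)}_{\mathbf r}}\hat c^\dagger_{\mathbf r+\mathbf e_\alpha}\hat c_{\mathbf r}+e^{-g^{(\alpha)}_{\mathbf r}}\hat c^\dagger_{\mathbf r}\hat c_{\mathbf r+\mathbf e_\alpha}\Big].\tag{1}$$

We set $J=\hbar=1$. The real part of $g$ is the imaginary gauge field, and its imaginary part is a Peierls phase. For a target with all $\Psi_{\mathbf r}\ne0$, write

$$\Psi_{\mathbf r}=u_{\mathbf r}e^{X_{\mathbf r}},\qquad g^{(\alpha)}_{\mathbf r}=X_{\mathbf r+\mathbf e_\alpha}-X_{\mathbf r}+b^{(\alpha)}_{\mathbf r},\tag{2}$$

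where $|u_{\mathbf r}|=1$. Then $H=e^XH_be^{-X}$, where $H_b$ has the background field $b$ alone. The strength $G=\max|\mathrm{Re}\,b|$ does not depend on the choice of $u$. The IGPI has $b=0$ or, under periodic boundary conditions (PBC), a uniform $b$.

For $\psi(t)=e^{-iHt}|\mathbf y\rangle$, we measure convergence by the mean-square relative error

$$\mathcal E_{\mathbf y}^2(t)=\min_{z\in\mathbb C}\frac1N\sum_{\mathbf r}\Big|z\frac{\psi_{\mathbf r}(t)}{\Psi_{\mathbf r}}-1\Big|^2 .\tag{3}$$

It weights faint and bright regions equally, and it equals the infidelity between $e^{-iH_bt}|\mathbf y\rangle$ and $u$. The formation time $T_\epsilon$ is the earliest time after which $\mathcal E_{\mathbf y}\le\epsilon$ for every starting site $\mathbf y$.

Our first background uses PBC. Divide the $d\ge2$ axes into pairs, with one triple if $d$ is odd, and set

$$b^{(\alpha)}_{\mathbf r}=\gamma\,\eta_\alpha(\mathbf r),\qquad \eta_\alpha(\mathbf r)=(-1)^{\sum_{\beta\sim\alpha}r_\beta},\tag{4}$$

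where $\beta\sim\alpha$ runs over the other axes in the group of $\alpha$. In 2D the preferred hopping direction alternates between neighboring rows and between neighboring columns, as in a Manhattan street plan. The plaquette fluxes are $0$ and $\pm4\gamma$. Other patterns of imaginary flux, and amplification on circulating plaquettes, were studied in Refs. [14–16].

Let $S_\alpha$ be the unit shift, $c=\cosh\gamma$ and $s=\sinh\gamma$. With the Hermitian operators $C_\alpha=S_\alpha+S_\alpha^{-1}$ and $K_\alpha=-i\eta_\alpha(S_\alpha-S_\alpha^{-1})$,

$$-iH_b=-ic\sum_\alpha C_\alpha+s\sum_\alpha K_\alpha .\tag{5}$$

The state

$$u_{\mathbf r}=(-i)^{\sum_\alpha r_\alpha}(-1)^{\sum_{\alpha<\beta,\ \alpha\sim\beta}r_\alpha r_\beta}\tag{6}$$

obeys $u_{\mathbf r+\mathbf e_\alpha}=-i\eta_\alpha(\mathbf r)u_{\mathbf r}$, so $C_\alpha u=0$ and $K_\alpha u=2u$. Hence $\Psi$ is an exact eigenstate of $H$ with $E=2ids$. The full 2D spectrum and propagator are given in the End Matter.

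***IFI framework.—*** Given a target, take $X=\ln(\Psi/u)$ and use the field in Eqs. (2) and (4). If only $|\Psi|$ is prescribed, $X$ can be taken real, and all hoppings are then positive.

**Theorem 1.** *Let $d\ge2$.*

*(a) For every $\gamma>0$, $\Psi$ is the unique eigenstate with the largest $\mathrm{Im}\,E$. It attracts every initial state with $\sum_{\mathbf r}\psi_{\mathbf r}(0)/\Psi_{\mathbf r}\neq0$. The error $\mathcal E_{\mathbf y}(t)$ is independent of $\mathbf y$ and $\Psi$, and decreases monotonically to zero.*

*(b) Fix $0<\epsilon<1$. As $L\to\infty$, uniformly for $0<\sinh\gamma\le1/L$,*

$$T_\epsilon=[1+o(1)]\,\frac{\ln L}{4\sinh\gamma}.\tag{7}$$

*For even $d$, every $L$ and $\sinh\gamma\le1/L$,*

$$T_\epsilon\le\frac{\ln(2dL/\epsilon^2)}{4\sinh\gamma}.\tag{8}$$

The proof is in the End Matter and Supplemental Material (SM) Secs. A and B. Replacing $\epsilon$ by $\epsilon/\sqrt N$ in Eq. (8) also controls every individual site, and hence the fidelity with $\Psi$.

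The speed comes from anticommutation. With a uniform field, the gain commutes with the Hermitian hopping, so modes next to the dominant one have almost the same gain. In Eq. (5), $K_\alpha$ anticommutes with $C_\beta$ for $\beta\sim\alpha$. A competing mode therefore oscillates between gain and loss, and loses a finite fraction of its net gain. Related mechanisms operate in gain-coupled distributed-feedback lasers [17] and lifted Markov chains [18].

***Speed limits.—*** The following bounds hold for every field in Eq. (1), with arbitrary Peierls phases, and under PBC or open boundary conditions (OBC).

**Theorem 2.** *(a) For $0<\epsilon<1$,*

$$T_\epsilon\ge\frac{N-1}{N}\,\frac{\ln[(N-1)(\epsilon^{-2}-1)]}{4d\sinh G}.\tag{9}$$

*(b) For any single starting site, $\mathcal E_{\mathbf y}(t)\le1/2$ requires*

$$t\ge\frac{L/4-\ln9}{4d\sinh(G+1)}.\tag{10}$$

The proof is in SM Sec. C. Since $\ln N=d\ln L$, Eq. (9) has the same leading term as Eq. (7). The background (4) is thus asymptotically the fastest of all backgrounds with $G\le\gamma$. The leading term does not depend on $\epsilon$, so the pattern appears abruptly on the scale of $T_\epsilon$.

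The IGPI is far from this limit. For $b=0$, $H_b$ is Hermitian and finite dimensional, so the state returns arbitrarily close to its starting site at arbitrarily late times. The envelope modulates an interference pattern that never settles. For a real uniform $b$ that selects one plane wave, SM Sec. C gives

$$T_\epsilon\ge\frac{L^2\ln(\epsilon^{-2}-1)}{8\pi^2\sinh G}.\tag{11}$$

At $\sinh G=1/L$, the IFI therefore replaces a time of at least order $L^3$ by $L\ln L$. For example, take $d=2$, $L=100$, $\sinh G=0.01$ and $\epsilon=0.1$. Equations (8) and (9) give $172<T_\epsilon<265$ for the IFI, whereas Eq. (11) gives $T_\epsilon>5\times10^4$.

***Ballistic imprint with open boundaries.—*** A stronger background removes the logarithm and the need for PBC. It circulates around one plaquette, called the core, and points outward along a tree covering the lattice.

**Theorem 3.** *Let $d\ge2$ and $\lambda\ge60(2d-1)$, under OBC or PBC. There are a real background with $e^G\le\lambda+2d-1$ and phases $u$, both independent of the target, with the following properties. The target $\Psi$ is an eigenstate with $E=i\lambda$, and all other eigenvalues have $\mathrm{Im}\,E\le3\lambda/5$. A wave launched on the core satisfies*

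$$\max_{\mathbf r}\Big|z(t)\frac{\psi_{\mathbf r}(t)}{\Psi_{\mathbf r}}-1\Big|\le9\cdot2^{dL}e^{-2\lambda t/5}\tag{12}$$

*for a suitable normalization $z(t)$.*

The proof is in SM Sec. D. Every site reaches relative accuracy $\epsilon$ within a time $O([L+\ln(1/\epsilon)]/\lambda)$. At fixed $\epsilon$ and large $L$, this matches Eq. (10) up to a factor depending only on $d$.

***Imprinting nodal and spinor wavefunctions.—*** The gradient in Eq. (2) diverges at a node of $\Psi$, as it does in the IGPI. Matrix-valued fields, suggested as an extension in Ref. [6], remove this restriction.

Let $\chi_{\mathbf r}\in\mathbb C^m$ be any texture of unit spinors. Choose unitary matrices $U_{\mathbf r}$ with first column $\chi_{\mathbf r}/u_{\mathbf r}$, where $u$ is given by Eq. (6), and let $P=\mathrm{diag}(1,0,\dots,0)$. Take the hopping from $\mathbf r$ to $\mathbf r+\mathbf e_\alpha$ to be

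$$U_{\mathbf r+\mathbf e_\alpha}\,e^{\gamma\eta_\alpha(\mathbf r)P}\,U_{\mathbf r}^\dagger,\tag{13}$$

and the reverse hopping to be its inverse. In the frame rotated by $U$, the first component evolves under Eq. (5) and the others evolve unitarily.

Start on one site $\mathbf y$ with a spinor whose overlap with $\chi_{\mathbf y}$ is $\zeta\neq0$. The weight on the target is then $|\zeta|^2e^{4dst}/N$, while the other components keep a total weight below 1. The infidelity with $\chi$ is therefore at most $\mathcal E^2(t)+|\zeta|^{-2}(Le^{-4st})^d$, and the texture forms in the time (7).

For any scalar target scaled to $|\Psi_{\mathbf r}|\le1$, choose $\chi_{\mathbf r}=(\Psi_{\mathbf r},\sqrt{1-|\Psi_{\mathbf r}|^2})$. The first component converges to $\Psi$, including its exact zeros, and no hopping has norm above $e^\gamma$. A Sierpiński carpet with empty holes thus needs a nonreciprocity of only about $1/L$ per link. Adding a uniform loss $2ds$ makes this lattice passive, with final survival probability $|\zeta|^2/N$.

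***Discussion and conclusion.—*** The fractal, moiré and higher-dimensional skin critical profiles of Ref. [6] can all serve as targets. A chain has no plaquettes, so the method requires $d\ge2$. We have treated linear dynamics without disorder, and have not optimized the constant in Theorem 3. For fields between order $1/L$ and order 1, Eqs. (7) and (10) determine the optimal time only to within a factor $O(\ln L)$.

In summary, imaginary flux turns an imprinted envelope into a single attracting wavefunction with prescribed amplitudes and phases. The formation time is optimal to leading order at weak field, and up to a constant factor at strong field.

**References**

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
[2] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).
[3] S. Longhi, Phys. Rev. Lett. **134**, 196302 (2025).
[4] S. Longhi, arXiv:1801.00996.
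[5] W. Wang, X. Wang, and G. Ma, Nature **608**, 50 (2022).
[6] J.-L. Dong, S.-L. Zhu, and D.-W. Zhang, arXiv:2603.28153.
[7] *Topological bulk lasing modes using an imaginary gauge field*, arXiv:2012.09684.
[8] Y. Miao *et al.*, arXiv:2601.06746.
[9] S. Longhi and L. Feng, arXiv:1802.05439.
[10] W. Liu and S. Zhang, arXiv:2610.26578.
[11] W. Liu and S. Zhang, arXiv:2605.15863.
[12] T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, Phys. Rev. Lett. **127**, 070402 (2021).
[13] N. Hörnedal *et al.*, arXiv:2405.13913; T. Nishiyama and Y. Hasegawa, arXiv:2404.16392.
[14] T. Ozawa and T. Hayata, arXiv:2307.14635.
[15] *Antiferromagnetism and spin excitations in a two-dimensional non-Hermitian Hatano-Nelson flux model*, arXiv:2504.06206.
[16] *Non-Hermitian percolation*, arXiv:2612.22950.
[17] H. Kogelnik and C. V. Shank, J. Appl. Phys. **43**, 2327 (1972).
[18] P. Diaconis, S. Holmes, and R. M. Neal, Ann. Appl. Probab. **10**, 726 (2000).
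[19] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, No. 950 (2009).
[20] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

## End Matter

*Exact dynamics in 2D.—* In 2D, $C_1$ anticommutes with $K_2$, $C_2$ anticommutes with $K_1$, and all other pairs commute. Thus $-iH_b=M_1+M_2$, with commuting parts

$$M_1=-icC_1+sK_2,\qquad M_2=-icC_2+sK_1 .$$

The four plane waves with momenta $\mathbf k+\pi\boldsymbol\sigma$, $\boldsymbol\sigma\in\{0,1\}^2$, span an invariant block. By Eq. (S2) below, $M_1$ and $M_2$ act on two independent qubits in this block. Their squares are the scalars

$$\Omega_1^2=4(s^2\sin^2k_2-c^2\cos^2k_1),\qquad\Omega_2^2=4(s^2\sin^2k_1-c^2\cos^2k_2).\tag{14}$$

With $f_j=\sinh(\Omega_jt)/\Omega_j$, which is real, the spectrum and propagator are

$$E=i(\pm\Omega_1\pm\Omega_2),\qquad e^{-iH_bt}=\prod_{j=1,2}[\cosh(\Omega_jt)+f_jM_j].\tag{15}$$

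For a qubit generator $M=-ia\sigma^x+a'\sigma^z$ with $\Omega^2=a'^2-a^2$, one has

$$\tfrac12\mathrm{tr}\,(e^{tM^\dagger}e^{tM})=\cosh^2(\Omega t)+(a^2+a'^2)f^2=1+2a'^2f^2 .$$

SM Sec. A shows that $1-\mathcal E^2=1/Z_d$, where $Z_d=e^{-4dst}\|e^{-iH_bt}\|_F^2$ and $\|\cdot\|_F$ is the Frobenius norm. The error is therefore given exactly by a sum over all $L^2$ momenta:

$$Z_2=e^{-8st}\sum_{\mathbf k}(1+8s^2f_1^2\sin^2k_2)(1+8s^2f_2^2\sin^2k_1).\tag{16}$$

Now let $s\le1/L$. For the two values $k_1=\pm\pi/2$, the first factor is $\cosh(2\Omega_1t)\le\cosh(4st)$. For all other $k_1$, we have $|\cos k_1|\ge\sin(2\pi/L)\ge4s$. Then $\Omega_1^2\le-60s^2$, so $f_1^2\le1/(60s^2)$ and the factor is below 2. The second factor is bounded in the same way in terms of $k_2$. Summing gives

$$Z_2\le e^{-8st}[2\cosh(4st)+2(L-2)]^2\le(1+2Le^{-4st})^2 .\tag{17}$$

For even $d$, $Z_d=Z_2^{d/2}$, so $\mathcal E^2\le2dLe^{-4st}$. This proves Eq. (8). Together with Eq. (9), it proves Eq. (7) for even $d$.

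## Supplemental Material

Throughout, $V=e^{-iH_bt}$ and $\hat u=u/\sqrt N$.

### A. Derivation of the exact attractor

Since $\langle\mathbf r+\mathbf e_\alpha|K_\alpha|\mathbf r\rangle=-i\eta_\alpha=u_{\mathbf r+\mathbf e_\alpha}/u_{\mathbf r}$, conjugation by the phases $u$ turns $\sum_\alpha K_\alpha$ into the adjacency matrix of the torus. Its largest eigenvalue $2d$ is simple, so $\sum_\alpha K_\alpha\le2d-\delta_0$ on $u^\perp$ for some $\delta_0>0$.

The subspace $u^\perp$ is invariant, because $u$ is an eigenvector of each Hermitian operator $C_\alpha$ and $K_\alpha$. By Eq. (5), norms in $u^\perp$ grow at rate at most $s(2d-\delta_0)$, while the $u$ component grows at rate $2ds$. That component is proportional to $\langle u|e^{-X}\psi\rangle=\sum_{\mathbf r}\psi_{\mathbf r}/\Psi_{\mathbf r}$. This proves dominance, attraction and monotonicity.

Next, shift $r_\alpha$ by one and reflect $r_\beta\to-r_\beta$ for all $\beta\sim\alpha$. On the $\beta$ links this reverses both $\eta_\beta$ and the link direction, and the other links keep their field. It is therefore a symmetry of $H_b$. These maps and the even translations act transitively on the sites, so $\|V|\mathbf y\rangle\|^2=\|V\|_F^2/N$ for all $\mathbf y$. Since $|\langle\hat u|V|\mathbf y\rangle|^2=e^{4dst}/N$,

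$$1-\mathcal E_{\mathbf y}^2=1/Z_d,\qquad Z_d=e^{-4dst}\|V\|_F^2 .\tag{S1}$$

This completes Theorem 1(a).

$H_b$ is a Kronecker sum over the groups of axes, so $Z_d$ is a product of factors $Z_2$ and at most one $Z_3$. On the plane waves $\mathbf k+\pi\boldsymbol\sigma$ of one group, with Pauli matrices acting on the labels $\sigma_\alpha\in\{0,1\}$,

$$C_\alpha=2\cos k_\alpha\,\sigma^z_\alpha,\qquad K_\alpha=-2\sin k_\alpha\,\sigma^z_\alpha\prod_{\beta\sim\alpha}\sigma^x_\beta .\tag{S2}$$

### B. Formation time in odd dimensions

Let $s\le1/L$ and $\tau=st$. By Eqs. (9) and (17) and monotonicity, it suffices to show that $Z_3\to1$ at $\tau=(1+\delta)(\ln L)/4$ for each fixed $\delta>0$.

*Reduction to four levels.—* Label the blocks by $k_\alpha\in(-\pi/2,\pi/2]$, and write $|k_\alpha|=2\pi j_\alpha/L$. Set $a_\alpha=2(c/s)\cos k_\alpha\ge0$. Since $c/s\ge L$ and $\sin x\ge2x/\pi$ on $[0,\pi/2]$,

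$$|a_\alpha-a_\beta|\ge16|j_\alpha^2-j_\beta^2|/L,\qquad a_\alpha\ge8(L/4-j_\alpha).\tag{S3}$$

The operators (S2) conserve $\sigma_1^z\sigma_2^z\sigma_3^z$, so each block splits into two $4\times4$ sectors. In each sector, the generator in the time $\tau$ is $M=-iD+W$, with the following structure:

- $D$ is real, diagonal and traceless. Its six level spacings are $2|a_\alpha-a_\beta|$ and $2(a_\alpha+a_\beta)$.
- $W$ is Hermitian with zero diagonal. Each off-diagonal entry has modulus $2|\sin k_\alpha|$ for some $\alpha$.

*Averaging.—* Fix $R\ge24$, and call two levels resonant if they differ by at most $R$. Let $\bar W$ keep only the resonant entries of $W$. Following the modified-norm method [19], set $Q_{jl}=2iW_{jl}/(D_j-D_l)$ for nonresonant pairs, and $Q_{jl}=0$ otherwise.

Then $Q$ is Hermitian, $\|Q\|\le12/R$, and $i[D,Q]=-2(W-\bar W)$. For $\dot v=Mv$,

$$\frac{d}{d\tau}\langle v,(1+Q)v\rangle=\langle v,(2\bar W+\{W,Q\})v\rangle\le\Big(2\|\bar W\|+\frac{144}R\Big)\|v\|^2 .$$

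Using $\|\bar W\|\le6$ and $\|Q\|\le 12/R\le1/2$, we obtain

$$\|e^{\tau M}\|^2\le3\exp[(2\|\bar W\|+576/R)\tau].\tag{S4}$$

*Counting.—* Let $m$ be the largest number of resonant partners of any level. Row sums give $\|\bar W\|\le2m$. The implied constants below depend only on $R$.

1. There are $O(L^3)$ sectors with $m=0$.
2. If $m\ge1$, some $|a_\alpha-a_\beta|\le R$, so $|j_\alpha-j_\beta|(j_\alpha+j_\beta)\le RL$. This has $O(L\ln L)$ solutions, giving $O(L^2\ln L)$ sectors.
3. If $m=2$, three levels lie within $2R$, which forces $|a_\alpha-a_\beta|\le R$ for all pairs. If all $|\sin k_\alpha|\le1/2$, then $\|\bar W\|\le2$, and we count the sector under case 2. Otherwise some $j_\alpha>L/12$, and by Eq. (S3) the other two are within $O(1)$ of it. This gives $O(L)$ sectors with $\|\bar W\|\le4$.
4. If $m=3$, all $a_\alpha\le R$, giving $O(1)$ sectors.

Case 4 needs a separate bound. The block with all $a_\alpha=0$ has $D=0$, and $W$ has the simple eigenvalue 6 with all others at most 2. It contributes $1+O(e^{-8\tau})$ to $Z_3$.

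In the remaining sectors of case 4, the spread of the levels lies in $[16,2R]$ by Eq. (S3). All such $D$, together with all Hermitian $W$ having zero diagonal and $|W_{jl}|\le2$, form a compact set. We claim that $\|e^M\|<e^6$ on this set.

Equality would require a trajectory with $Wv=6v$ throughout $0\le\tau\le1$. The largest component of such a vector obeys $6|v_j|\le2\sum_{l\ne j}|v_l|$, so all four moduli are equal. The eigenspace is therefore one dimensional, since two independent vectors would combine to give a zero entry. The trajectory can stay in it only if $Dv\propto v$. This makes $D$ a scalar, which is a contradiction.

By compactness, $\|e^{\tau M}\|=O(e^{(6-\theta)\tau})$ in these sectors, for some $\theta=\theta(R)\in(0,4]$. Adding all the sectors gives

$$Z_3-1=O\Big(e^{576\tau/R}\big[L^3e^{-12\tau}+L^2(\ln L)\,e^{-8\tau}+Le^{-4\tau}\big]+e^{-2\theta\tau}\Big).$$

At $\tau=(1+\delta)(\ln L)/4$, the bracket is $O(L^{-\delta})$ and its prefactor is $L^{144(1+\delta)/R}$. Choosing $R>144(1+\delta)/\delta$ gives $Z_3\to1$ uniformly in $s$. This completes Theorem 1(b).

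### C. Derivation of the speed limits

The matrix $(H_b-H_b^\dagger)/2i$ has at most $2d$ nonzero entries per row, each of modulus at most $\sinh G$. With $\mu=2d\sinh G$, every vector therefore satisfies

$$e^{-\mu t}\|v\|\le\|Vv\|\le e^{\mu t}\|v\|.\tag{S5}$$

*Proof of Eq. (9).—* Let $\nu_1\ge\dots\ge\nu_N$ be the singular values of $V$. If $\mathcal E_{\mathbf y}\le\epsilon$ for all $\mathbf y$, then

$$\nu_1^2\ge\sum_{\mathbf y}|\langle\hat u|V|\mathbf y\rangle|^2\ge(1-\epsilon^2)\sum_j\nu_j^2 .$$

Since $\mathrm{tr}\,H_b=0$, we have $\prod_j\nu_j=1$. The inequality of arithmetic and geometric means gives $\sum_{j\ge2}\nu_j^2\ge(N-1)\nu_1^{-2/(N-1)}$. Combining the two bounds,

$$\nu_1^{2N/(N-1)}\ge(N-1)(\epsilon^{-2}-1).$$

Inserting $\nu_1\le e^{\mu t}$ proves Eq. (9).

*Proof of Eq. (10).—* We use exponential weights [20]. Let $\ell(\mathbf r)$ be the distance from $\mathbf y$ along the first axis. Conjugating $H_b$ by $e^\ell$ increases $G$ by at most 1. With $\mu'=2d\sinh(G+1)$, Eq. (S5) gives

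$$\|e^\ell V|\mathbf y\rangle\|\le e^{\mu't},\qquad\|V|\mathbf y\rangle\|\ge e^{-\mu't}.$$

At least half of the sites have $\ell\ge L/4$. If $\mathcal E_{\mathbf y}\le1/2$, the normalized state restricted to these sites has norm at least $\sqrt{3/8}-1/2>1/9$. Hence $e^{L/4}/9\le e^{2\mu't}$, which is Eq. (10).

*Proof of Eq. (11).—* For a real uniform $b$, the eigenstates of $H_b$ are plane waves with $\mathrm{Im}\,E=-2\sum_\alpha\sinh b^{(\alpha)}\sin k_\alpha$. A single site populates them equally. The dominant wave has a neighbor whose growth rate is lower by

$$\Delta\le2[1-\cos(2\pi/L)]\sinh G\le4\pi^2L^{-2}\sinh G .$$

Therefore $\mathcal E^2/(1-\mathcal E^2)\ge e^{-2\Delta t}$, which gives Eq. (11).

### D. Construction of the ballistic background

*Field.—* Let $x_0,\dots,x_3$ be the core sites in cyclic order, and let $\rho(x)\le dL$ be the lattice distance from $x$ to the core. Assign each site a parent. On the core, $p(x_j)=x_{j-1}$ with indices modulo 4. Elsewhere, $p(x)$ is a neighbor one step closer to the core.

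Define $u_{x_0}=1$ and $u_x=-iu_{p(x)}$, which is consistent around the core. The lattice is bipartite, so $u_y/u_x=\pm i$ on every link.

Give the hopping from $p(x)$ to $x$ a weight $w_x\ge1$, and the reverse hopping the weight $1/w_x$. All other links have weight 1. This has the form of Eq. (1). The real matrix $A_{xy}=-i(H_b)_{xy}u_y/u_x$ has $A_{x,p(x)}=w_x$, and its other entries on links are $-1/w_y$ or $\pm1$.

The condition $H_bu=i\lambda u$ reads

$$w_x=\lambda-\sum_{y\ne p(x)}A_{xy}.\tag{S6}$$

Let $n=2d-1$. The sum has at most $n$ terms, each of modulus at most 1. The right side therefore maps $[\lambda-n,\lambda+n]^N$ into itself, with Lipschitz constant at most $n/(\lambda-n)^2<1$ in the maximum norm. Iteration yields a solution, and $e^G\le\lambda+n$.

*Convergence.—* By Eq. (S6), the ratio $v_x=e^{-\lambda t}\psi_x/\Psi_x$ obeys

$$\dot v_x=\lambda(v_{p(x)}-v_x)+(Fv)_x,\qquad(Fv)_x=\sum_{y\ne p(x)}A_{xy}(v_y-v_{p(x)}).\tag{S7}$$

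Let $\bar v$ be the mean of $v$ on the core. Define a norm on vectors modulo constants by

$$\|v\|_*=\max\Big\{\Big(\sum_{x\in\text{core}}|v_x-\bar v|^2\Big)^{1/2},\ \max_{x\notin\text{core}}2^{-\rho(x)}|v_x-\bar v|\Big\}.$$

Then $|v_x-\bar v|\le2^{\rho(x)}\|v\|_*$ at every site.

The first term of Eq. (S7) conserves $\bar v$. On the core it contracts the first entry of the norm at rate at least $\lambda$, since the cyclic shift is unitary with nontrivial eigenvalues $\pm i$ and $-1$. Off the core, it changes $2^{-\rho(x)}|v_x-\bar v|$ at a rate at most

$$-\lambda2^{-\rho(x)}|v_x-\bar v|+\tfrac\lambda2\|v\|_* .$$

The first term thus contracts $\|v\|_*$ at rate at least $\lambda/2$.

For the second term, $|(Fv)_x|\le3n2^{\rho(x)}\|v\|_*$. This implies $\|Fv\|_*\le6n\|v\|_*$ and $|\dot{\bar v}|\le3n\|v\|_*$. Consequently,

$$\|v(t)\|_*\le e^{-\kappa t}\|v(0)\|_*,\qquad\kappa=\frac\lambda2-6n\ge\frac{2\lambda}5\ge24n .$$

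This proves the spectral statement of Theorem 3. It also shows that $\bar v(t)$ has a limit, with $|\bar v(t)-\bar v_\infty|\le\tfrac18e^{-\kappa t}\|v(0)\|_*$.

For a wave launched on a core site, normalize so that $v(0)=1$ there. Then $\bar v(0)=1/4$ and $\|v(0)\|_*<1$, so $|\bar v_\infty|\ge1/8$. It follows that

$$|v_x(t)/\bar v_\infty-1|\le(8\cdot2^{\rho(x)}+1)e^{-\kappa t}\le9\cdot2^{dL}e^{-2\lambda t/5},$$

which is Eq. (12).
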